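\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\bA}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\fU}{\mathfrak U}
\newcommand{\hA}{\widehat A}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dlog}{dlog}

\begin{document}
\title{A Riemann--Roch theorem for $p$-adic deformation quantizations}
\author{Claude}
\date{Autonomous unpublished manuscript}
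\maketitle

\section{Introduction}

The purpose of this paper is to remove from the Riemann--Roch theorem of Bressler, Nest and Tsygan \cite{BNT} the hypothesis that the Planck constant is a formal variable.

Their theorem concerns a deformation, over $\C[[t]]$, of the structure sheaf of a holomorphic symplectic manifold $X$ of dimension $2d$. The periodic cyclic complex of such a deformation maps to the de Rham complex in two ways, by the principal symbol $\sigma$ and by the trace density $\mu$, and
\begin{equation}\label{RR}
\mu=u^d\,\bigl(\hA(T_X)\,e^{\theta}\bigr)\smile\sigma .
\end{equation}
Here $\theta$ is the characteristic class of the deformation, $u$ is the periodicity variable of degree $2$, and a class of degree $2k$ acts with the factor $u^{-k}$. If $\pm c_1,\dots,\pm c_d$ are the Chern roots of $T_X$, then $\hA(T_X)=\prod (c_i/2)/\sinh(c_i/2)$.

We replace $\C[[t]]$ by any complete discrete valuation ring $V$ whose fraction field $K$ has characteristic zero. Let $p\ge0$ be the residue characteristic and let $t\neq0$ lie in the maximal ideal. If $p>0$, assume that
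\begin{equation}\label{bound}
|t|<|p|^{p/(p-1)^2}.
\end{equation}
Let $X$ be a smooth separated scheme of finite type over $V/t$, of relative dimension $2d$. A \emph{symplectic deformation quantization} of $X$ is a sheaf $\bA$ of flat, $t$-adically complete associative $V$-algebras with $\bA/t\bA=\cO_X$, such that the bracket $t^{-1}[\,\cdot\,,\cdot\,]\bmod t$ is nondegenerate. Put
\[
H^\bullet(X)=H^\bullet_{\rm crys}(X/V)\otimes_VK .
\]
For $p=0$ this means infinitesimal cohomology, which for $V=\C[[t]]$ is $H^\bullet_{DR}(X)((t))$. Write $HC^{\rm per}_\bullet(X,\bA)$ and $HC^-_\bullet(X,\bA)$ for the \v Cech hypercohomology of the periodic and the negative cyclic complex of $\bA$ over $V$, tensored with $K$.

\begin{mainthm}\label{A}
For every symplectic deformation quantization $\bA$ of $X$, the constructions of Section \ref{global} converge and give, independently of choices, a class $\theta\in H^2(X)$, a symbol map and a trace density map
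\[
\sigma,\ \mu:\ HC^{\rm per}_\bullet(X,\bA)\longrightarrow H^\bullet(X)[u,u^{-1}].
\]
The trace density sends $HC^-_\bullet(X,\bA)$ to $H^\bullet(X)[u]$, and formula \eqref{RR} holds.
\end{mainthm}

Condition \eqref{bound} allows $t=p$ for every odd prime. Thus the theorem applies to every noncommutative lift, with nondegenerate commutator, of a smooth variety over a perfect field of odd characteristic to the Witt vectors. We do not assume that $X$ has a commutative lift, that the product is bidifferential, or that $\bA$ is a specialization of a formal family. The local form of the theorem contains the formal theorem of \cite{BNT} as the case $V=\C[[t]]$ (Remark \ref{lie}). It also gives an obstruction to lifting vector bundles.

\begin{mainthm}\label{B}
If a vector bundle $\cE$ on $X$ lifts to a locally free right $\bA$-module, then $\ch(\cE)\hA(T_X)e^\theta\in H^\bullet(X)$ has no components of degree greater than $2d$.
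\end{mainthm}

Formula \eqref{RR} descends from the index theorems of Fedosov \cite{F} and Nest--Tsygan \cite{NT}. It has been proved by explicit cocycles \cite{FFS,W,PPT2,GLX}, and extended to gerbes \cite{BGNT}, to orbifolds and formal Cherednik algebras \cite{PPT1,Vi}, and to Poisson manifolds \cite{DR,CFW}. Over $\C[[t]]$, Theorem \ref{B} is a case of a theorem of Baranovsky \cite{Ba}; see \cite{MSY} for its extension by Baranovsky and Ginzburg and for applications. All these results concern formal deformations over a field of characteristic zero. In mixed characteristic, Tikaradze \cite{Ti} computed the Hochschild cohomology of affine quantizations modulo $p^n$. The crystalline nature of periodic cyclic homology, which is the principle behind our map $\sigma$, is developed in \cite{PV,CMM,Ts}. We know of no earlier trace density or Riemann--Roch formula in this setting.

Formal geometry is not available when $p>0$. Over $V$ the formal Darboux theorem and the formal Poincar\'e lemma are false, and over $K$ the algebra has no points at which to complete. In its place we use
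\begin{itemize}
\item a Banach algebra of noncommutative jets with divided powers, in which the Darboux theorem holds;
\item Fedosov connections over overconvergent simplices;
\item a proof of the local formula in which all homotopies converge.
\end{itemize}

In Section \ref{dq} we construct the jet algebra and prove the Darboux theorem by Newton's method. This is where \eqref{bound} is needed. In Section \ref{local} we show that the cocycle of Feigin, Felder and Shoikhet, in the cyclic form due to Willwacher and to Pflaum, Posthuma and Tang, is bounded on the resulting Weyl algebra, and we state the local formula, Theorem \ref{localRR}. In Section \ref{global} we deduce Theorems \ref{A} and \ref{B} from it.

The local formula is proved in Section \ref{pf}. For formal or polynomial coefficients it is in substance known from \cite{BNT,FFS,W,PPT2}. Our proof uses finitely many algebraic operations in each degree, so it applies to convergent coefficients. It keeps from \cite{BNT} the reduction to a Cartan subalgebra by insertion operators, expressed as a change of connection in a curved algebra (cf.\ \cite{PP}). The last computation uses a Koszul complex, in the spirit of the Bott element of \cite{ENN}. The facts about cyclic complexes and Chern classes that we need are in two appendices.

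\section{Deformation quantization over a valuation ring}\label{dq}

\subsection{Notation}
Norms are nonarchimedean, and norms on algebras are submultiplicative. The norm of a tuple is the largest norm of its entries, and $S^\circ$ is the unit ball of $S$. Put $\varrho=|p|^{1/(p-1)}$ and $\varrho_*=|p|^{p/(p-1)^2}$, or $\varrho=\varrho_*=1$ if $p=0$. Then $|n!|\ge\varrho^{n-1}$ for $n\geq1$, and $|n!|^{1/n}\to\varrho$. Define
\[
r=(|t|/\varrho_*)^{1/4},\qquad h=|t|/r^2,\qquad h_*=\max(h,\,h^{p-1}/|p|),
\]
with $h_*=h$ if $p=0$. By \eqref{bound} we have $h<\varrho_*$, and
\begin{equation}\label{const}
r<1,\qquad h\le h_*<\varrho,\qquad h<|2|\varrho,\qquad |t|\le\varrho r^4 .
\end{equation}

\subsection{Divided powers}
Let $J$ be a Banach $K$-algebra in which
\begin{equation}\label{comm}
\|[a,b]\|\le h\|a\|\,\|b\| .
\end{equation}
Put $\nu(a)=\sup_{n\ge1}\|a^n/n!\|^{1/n}$. Then $\|a\|\le\nu(a)\le\|a\|/\varrho$, and $\nu(ca)\le\|c\|\nu(a)$ for central $c$.

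\begin{lemma}\label{BCH}
If $\nu(a),\nu(b)\le M$, then for all $n$
\[
\Bigl\|\frac{(a+b)^n}{n!}-\sum_{k+l=n}\frac{a^k}{k!}\frac{b^l}{l!}\Bigr\|\le h_*M^n .
\]
In particular $\nu(a+b)\le M$, so $\nu$ is a norm on the vector space $J$.
\end{lemma}

\begin{proof}
Let $p>0$. The term of degree $n$ of the Campbell--Hausdorff series is a combination of Lie monomials whose coefficients have $p$-adic valuation at least $-(n-1)/(p-1)$ \cite[II.8.1]{Bo}. Substitution of Lie series preserves this property. Hence
\[
e^{s(a+b)}=e^{sa}e^{sb}\exp Z,\qquad Z=\sum_{n\ge2}s^nZ_n(a,b),
\]
where the $Z_n$ have the same property. Valuations of rational numbers are integers, so
\[
\|Z_n(a,b)\|\le h^{n-1}|p|^{-\lfloor (n-1)/(p-1)\rfloor}M^n\le h_*M^n .
\]
For $p=0$ the last bound is clear. In the norm $\|\sum c_ns^n\|=\sup\|c_n\|M^{-n}$ we have $\|e^{sa}\|,\|e^{sb}\|\le1$ and $\|Z\|\le h_*<\varrho$. Thus $\|\exp Z-1\|\le h_*$.
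\end{proof}

For $y=(y_1,\dots,y_{2d})$ in $J$, define the symmetrized and the ordered divided monomials by
\[
e^{s\cdot y}=\sum_\alpha s^\alpha y^{[\alpha]},\qquad
e^{s_1y_1}\cdots e^{s_{2d}y_{2d}}=\sum_\alpha s^\alpha y^{(\alpha)} .
\]
We measure such series by $\|\sum c_\alpha s^\alpha\|=\sup\|c_\alpha\|r^{-|\alpha|}$. The series of finite norm form a Banach algebra which again satisfies \eqref{comm}.

From now on $S$ is a commutative Banach $K$-algebra whose norm is power-multiplicative.

\begin{defn}
A \emph{quantum disc} over $S$ is a Banach $S$-algebra $J$ which satisfies \eqref{comm} and has a \emph{coordinate system}. By this we mean a tuple $y$ such that every element is a convergent sum $\sum c_\alpha y^{[\alpha]}$ with $c_\alpha\in S$, and every such sum has norm $\max\|c_\alpha\|r^{|\alpha|}$.
\end{defn}

Quantum discs and coordinate systems are preserved by completed base change along contracting maps $S\to S'$.

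\begin{lemma}\label{coord}
\begin{enumerate}
\item If $\nu(y)\le r$, then $\|y^{(\alpha)}-y^{[\alpha]}\|\le h_*r^{|\alpha|}$. Hence either kind of monomial may be used to define coordinate systems.
\item Let $y$ be a coordinate system. If $c\in S$ and $v=\sum_{\alpha\ne0}c_\alpha y^{[\alpha]}$, then $\nu(c+v)=\max(\|c\|/\varrho,\|v\|)$. Also $\nu(y^{(\alpha)})\le r^{|\alpha|}$ for $\alpha\neq0$.
\item If $y$ is a coordinate system, $g\in GL_{2d}(S^\circ)$, and $v$ is a tuple with $\nu(v)<r$, then $gy+v$ is a coordinate system.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Apply Lemma \ref{BCH} to the elements $s_iy_i$. For the second assertion, note that an operator at distance less than $1$ from the identity is an isometric automorphism.

(2) Let $m=|\alpha|\ge1$. Choose $n>m$ invertible in $V$, and extend scalars to the unramified extension containing the $n$-th roots of unity. For a tuple $\zeta$ of such roots, $\nu(\zeta\cdot y)\le r$. Since $(mk)!/(m!^kk!)$ is an integer, $\nu((\zeta\cdot y)^m/m!)\le r^m$. The identity
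\[
y^{[\alpha]}=n^{-2d}\sum_\zeta\zeta^{-\alpha}(\zeta\cdot y)^m/m!
\]
gives $\nu(y^{[\alpha]})\le r^m$. Therefore $\nu(v)=\|v\|\le\|c+v\|\le\nu(c+v)$. As $\nu(c)=\|c\|/\varrho$, the formula follows from the ultrametric inequality. The last claim follows from (1) and $h_*<\varrho$.

(3) The $(gy)^{[\alpha]}$ are $S^\circ$-linear combinations of the $y^{[\beta]}$ with $|\beta|=|\alpha|$, and conversely. So we may take $g=1$. By Lemma \ref{BCH}, $\|e^{s\cdot(y+v)}-e^{s\cdot y}\|\le\max(h_*,\nu(v)/r)<1$, and we conclude as in (1).
\end{proof}

\subsection{The Weyl algebra and the Darboux theorem}
Let $(\pi_{ij})$ be the standard symplectic matrix. A coordinate system $z$ is a \emph{Darboux system} if $[z_i,z_j]=t\pi_{ij}$.

Let $W$ be the space of commutative series $\sum c_\alpha z^\alpha/\alpha!$ over $K$ with $|c_\alpha|r^{|\alpha|}\to0$, normed by $\max|c_\alpha|r^{|\alpha|}$. Give it the Moyal--Weyl product defined by $\exp(t\Pi/2)$, where $\Pi=\sum\pi_{ij}\partial_i\otimes\partial_j$. Since $\|t\Pi\|\le h<|2|\varrho$, this product converges and $W$ is a quantum disc over $K$. A Darboux system identifies a quantum disc with $S\widehat\otimes W$, by $z^{[\alpha]}\mapsto z^\alpha/\alpha!$. We identify $\mathfrak{sp}(2d)$ with the Lie algebra of quadratic elements of $W$.

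\begin{thm}\label{darboux}
Let $y$ be a coordinate system such that the elements $e_{ij}=t^{-1}[y_i,y_j]-\pi_{ij}$ have norm at most $\varepsilon<1$. There is a Darboux system $z$ with $\nu(z-y)\le\varepsilon r$, given by a construction that commutes with base change. If all $e_{ij}$ lie in $S$, then $z\in GL_{2d}(S^\circ)\,y$.
\end{thm}

\begin{proof}
Put $\delta_i=t^{-1}\ad y_i$. Let $\partial'_i=\sum_j\pi_{ij}\partial_j$, where $\partial_j$ lowers the $j$-th exponent of $y^{[\alpha]}$ by one. With $Y=s\cdot y$,
\[
\delta_i(e^Y)=e^Y\sum_{k\ge1}\frac{(-\ad Y)^{k-1}}{k!}\sum_js_j(\pi_{ij}+e_{ij}).
\]
The terms with $\pi_{ij}$ give $\partial_i'e^Y$. Since $\|\ad Y\|\le h<\varrho$, we obtain
\begin{equation}\label{approx}
\|\delta_i-\partial'_i\|\le\varepsilon/r .
\end{equation}

Consider the Koszul complex $J\otimes\Lambda(\eta_1,\dots,\eta_{2d})$ with differential $\mathsf d=\sum\eta_i\partial_i'$. It is a completed tensor product of complexes in one variable. The operators $y^{[m]}\eta\mapsto\pm y^{[m+1]}$ on the factors give a contraction $\kappa$ of this complex onto $S$. It has norm at most $r$ and raises the degree in $y$ by one.

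View $e$ as a $2$-form and put $v=-\kappa e$. Then $\nu(v)\le\varepsilon r$, and $y+v$ is a coordinate system, by Lemma \ref{coord}. The Jacobi identity says that the cyclic sum of $\delta_ie_{jk}$ vanishes. By \eqref{approx}, $\|\mathsf de\|\le\varepsilon^2/r$, so $e+\mathsf dv=\kappa\mathsf de$ has norm at most $\varepsilon^2$. The error of $y+v$ is
\[
e_{ij}+\delta_iv_j-\delta_jv_i+t^{-1}[v_i,v_j],
\]
and it has norm at most $\varepsilon^2$ by \eqref{comm} and \eqref{approx}. Repeat the construction with $y+v$ in place of $y$. The iteration converges, and its limit is a coordinate system by Lemma \ref{coord}(3). If $e$ is scalar, then $v$ is linear in $y$ and the next error is scalar too.
\end{proof}

\begin{lemma}\label{inner}
The center of $S\widehat\otimes W$ is $S$, and its bounded $S$-linear derivations are inner.
\end{lemma}

\begin{proof}
Now $\delta_i=\partial_i'$, which gives the center. For a derivation $\xi$, the form $\sum\xi(z_i)\eta_i$ is closed, so it equals $\mathsf df$. Then $\xi=-t^{-1}\ad f$.
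\end{proof}

\subsection{The algebra of jets}\label{jets}
A \emph{chart} consists of an affine open $U\subset X$ with \'etale coordinates, a flat $t$-adically complete commutative lift $P$ of $\cO(U)$, and lifts $x_i\in P$ and $\hat x_i\in\bA(U)$ of the coordinates. Let $J^+$ be the completion of $C=P\otimes_V\bA(U)$ at the kernel $\mathfrak a$ of the map $C\to\cO(U)$. Put $j(f)=1\otimes f$ and $y_i=j(\hat x_i)-x_i$.

Every element of $J^+$ is uniquely a series $\sum c_\alpha y^\alpha$ in ordered monomials, with $c_\alpha\in P$. Modulo $t$ this is Taylor's formula. The ring $C/t^k$ is Noetherian, and the image of $\mathfrak a$ in it has a centralizing sequence of generators beginning with $t$. Such an ideal has the Artin--Rees property \cite[4.2.7]{MR}. Hence the sequences $0\to C/t\to C/t^{k+1}\to C/t^k\to0$ stay exact after completion, and the assertion follows by induction on $k$. In particular $J^+$ is flat and $J^+/t$ is commutative, so the $\delta_i=t^{-1}\ad y_i$ preserve $J^+$.

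Write $|\cdot|$ for the norms on $P[1/t]$ and $J^+[1/t]$ defined by the lattices $P$ and $J^+$. Let $J$ be the completion of $J^+[1/t]$ for the norm
\[
\Bigl\|\sum c_\alpha y^{(\alpha)}\Bigr\|=\max|c_\alpha|r^{|\alpha|}.
\]
Since $r<1$, the map $J^+\to J$ is continuous for the $\mathfrak a$-adic topology.

\begin{prop}\label{jetdisc}
The product extends to $J$ and makes it a quantum disc over $P[1/t]$ with coordinates $y$.
\end{prop}

\begin{proof}
Expanding $b\,e^{sy_i}$ and $\delta_l(e^{sy_i})$, we get
\begin{align}
b\,y_i^{[m]}&=\sum_{k=0}^m y_i^{[m-k]}\frac{(-t\delta_i)^k}{k!}\,b,\label{move}\\
\delta_l(y_i^{[m]})&=\sum_{k=1}^m y_i^{[m-k]}\frac{(-t\delta_i)^{k-1}}{k!}\,\delta_ly_i .\label{der}
\end{align}
By \eqref{const}, $|t^{k-1}/k!|\le r^{2k-2}$ and $|t^k/k!|\le hr^{2k}$ for $k\ge1$.

Let $M(c)$ be the additive group generated by the elements $y^{(\alpha)}b$ with $b\in J^+[1/t]$ and $r^{|\alpha|}|b|\le c$. Define $M_i(c)$ in the same way, using only divided powers of $y_i$. By \eqref{move}, these groups are stable under multiplication by $J^+$ on both sides, and $M_i(c)M_i(c')\subset M_i(cc')$. By \eqref{der}, $\delta_lM_i(c)\subset M_i(c/r)$. Another use of \eqref{move} gives
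\[
M_i(c)\,y_l^{[m]}\subset\sum_k y_l^{[m-k]}M_i(cr^k).
\]
To multiply $M_i(c)$ by $y^{(\alpha)}$, we move it past the factors with $l<i$, absorb the factor with $l=i$, and move the remaining coefficient to the right. The result lies in $M(cr^{|\alpha|})$. Hence $M(c)M(c')\subset M(cc')$.

Next we show that $\|y^{(\alpha)}b\|\le r^{|\alpha|}$ for $b\in J^+$, by induction on $|\alpha|$. By continuity we may take $b=y^\gamma$. The ordered product $\prod_i(y_i^{[\alpha_i]}y_i^{\gamma_i})$ is an integer multiple of $y^{(\alpha+\gamma)}$. By \eqref{move} it also equals $y^{(\alpha)}y^\gamma+\sum y^{(\beta)}b_\beta$, where $|\beta|<|\alpha|$ and $r^{|\beta|}|b_\beta|\le r^{|\alpha|}$. This completes the induction.

Thus $M(c)$ lies in the ball of radius $c$, and it contains every ordered polynomial in that ball. By continuity the norm is submultiplicative. Now \eqref{der} gives $\|\delta_i\|\le1/r$, and \eqref{move} gives $\|[b,y_i^{[m]}]\|\le hr^m\|b\|$. The Leibniz rule yields \eqref{comm}, and Lemma \ref{coord}(1) finishes the proof.
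\end{proof}

Let $\mathcal F^n\subset J^+$ be the closed $P$-span of the words $t^ky_{i_1}\cdots y_{i_m}$ with $2k+m\ge n$. This filtration is multiplicative. Since $[y_i,y_l]\in tJ^+$, the ordered words suffice to span it topologically. We have $|t|\le\varrho r$, and $|\alpha!|r^{|\alpha|}\le C_0(\varrho r)^{|\alpha|/2}$ for some constant $C_0$. Therefore
\begin{equation}\label{filt}
\|f\|\le C_0(\varrho r)^n\qquad\text{for }f\in\mathcal F^{2n}.
\end{equation}

\section{The Riemann--Roch formula in the local setting}\label{local}

We use the operators $\iota_a$ and the notion of a cocycle from \ref{curved}.

\subsection{The trace density}
The following is proved in \cite[Theorem 1]{W} and \cite{PPT2}, building on \cite{FFS}. On the polynomial Weyl algebra there are $Sp(2d)$-invariant normalized Hochschild cochains $\tau_0,\tau_2,\dots,\tau_{2d}$ such that $\tau=\sum u^{d-k}\tau_{2k}$ satisfies
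\begin{equation}\label{tau}
\tau\circ(b+uB)=0,\qquad\tau\circ\iota_f=0\quad(f\in\mathfrak{sp}(2d)),\qquad\tau(1)=u^d .
\end{equation}
Up to nonzero constant factors, $\tau_{2k}=\tau_{2d}\circ(\sum\pi_{ij}\iota_{z_i}\iota_{z_j})^{d-k}$, and $\tau_{2d}(a_0[a_1|\cdots|a_{2d}])$ is the value at the origin of
\[
\int_{0=s_0<s_1<\dots<s_{2d}<1}\exp\Bigl(\sum_{i<j}(\tfrac12+s_i-s_j)\,t\Pi_{ij}\Bigr)\det(\partial_k^{(l)})\,(a_0\otimes\dots\otimes a_{2d})\,ds .
\]
Here $\Pi_{ij}$ acts on the factors $i,j$, and $\partial_k^{(l)}$ on the factor $l\ge1$. These formulas have coefficients in $\Q[t^{\pm1}]$, so they are valid over $K$.

\begin{lemma}
The cochains $\tau_{2k}$ extend to bounded multilinear forms on $W$.
\end{lemma}

\begin{proof}
The $m$-th term of the exponential is a polynomial of degree at most $m$ in the $s_i$. Its coefficients are operators of norm at most $(h/(|2|\varrho))^m$, which decays geometrically by \eqref{const}. The integral of a monomial of degree at most $m$ is the inverse of a product of $2d$ positive integers not exceeding $m+2d$. Its absolute value grows at most polynomially in $m$.
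\end{proof}

Let $\Omega$ be a commutative differential graded algebra of differential forms, or of bounded Lie algebra cochains. Let $E$ be the corresponding algebra of forms, or cochains, with values in $W\otimes M_m(K)$. Let $\Gamma$ and $\Gamma'$ be $1$-forms with values in $\mathfrak{sp}(2d)$ and $M_m(K)$, with curvatures $R$ and $F$. Put $\nabla=d+\ad(\Gamma+\Gamma')$, and let $\varphi$ be the $\Omega$-linear extension of
\[
(w_0m_0)[w_1m_1|\cdots|w_nm_n]\longmapsto\tr(m_0\cdots m_n)\,\tau(w_0[w_1|\cdots|w_n]).
\]
It is invariant and kills $\iota_R$ by \eqref{tau}. It kills $\iota_F$ because $\tau$ is normalized. So $\varphi$ is a cocycle on the curved algebra $(E,\nabla,R+F)$.

Suppose that $A\in E^1$ is such that
\[
\theta=R+F+\nabla A+A^2
\]
lies in $\Omega^2$. Then $\theta$ is closed and $D=\nabla+\ad A$ has square zero. Since $\iota_\theta=0$, formula \eqref{gauge} shows that
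\[
\mu=\varphi\circ e^{-\iota_A}
\]
is a cocycle on the differential graded algebra $(E,D)$. This is the \emph{trace density}. It vanishes on chains of length greater than $2d$ and involves no negative powers of $u$.

\subsection{The local formula}
For $Y\in\mathfrak{sp}(2d)$, acting in the standard representation, put $\hA(Y)=\det^{1/2}\bigl((Y/2)/\sinh(Y/2)\bigr)$.

\begin{thm}\label{localRR}
One has
\[
\mu(1)=u^d\,\hA(R/u)\,\tr(e^{-F/u})\,e^{\theta/u}+dT .
\]
The form $T$ is determined by $\Gamma,\Gamma',A$. It is natural in $\Omega$ and invariant under gauge transformations with values in $Sp(2d)\times GL_m$.
\end{thm}

The proof is in Section \ref{pf}.

\begin{remark}\label{lie}
Let $\mathfrak g=W/K$ be the Lie algebra of bounded derivations of $W$, and let $\mathfrak h=\mathfrak{sp}(2d)$. Take $\Omega=C^\bullet(\mathfrak g)$ and $m=1$, $\Gamma'=0$. Let $\Gamma+A$ be the cochain lifting a derivation to an element of $W$ without constant term, $\Gamma$ being its quadratic part. Then $\theta$ is the curvature of this splitting of $W\to\mathfrak g$. All terms of the formula are relative cochains, so $\mu(1)=\sum_k(\hA e^\theta)_{2k}u^{d-k}$ in the cohomology of $(\mathfrak g,\mathfrak h)$. For $V=\C[[t]]$ the algebra $W$ contains the formal Weyl algebra, and $\mu$ restricts to the trace density of \cite{BNT} by the uniqueness shown there. We recover their formula for $\mu(1)$, which is equivalent to their main Theorem 3.3.1 by Goodwillie's theorem \cite[5.3]{BNT}.
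\end{remark}

\section{Passage to crystalline cohomology}\label{global}

\subsection{Forms on simplices}
Choose a finite cover $\fU$ of $X$ by charts $(U_a,P_a,x^a,\hat x^a)$, such that $\Omega^1_X$ has a symplectic basis on each $U_a$. For a nonempty set $I$ of indices put $U_I=\bigcap_{a\in I}U_a$, and let $P_{a,I}$ be the restriction of $P_a$ to $U_I$. Let $P_I$ be the completed tensor product of the $P_{a,I}$, $a\in I$, and let $\mathfrak i=\ker(P_I\to\cO(U_I))$. For any $a\in I$, the $\mathfrak i$-adic completion of $P_I$ is a power series ring $P_{a,I}[[w]]$ in which $\mathfrak i$ generates $(t,w)$.

Let $\lambda>1$ be close to $1$. We shall decrease it finitely many times. Let $T_I$ be the completion of $P_{a,I}[[w]][1/t]$ for the Gauss norm with $\|w\|=\lambda|t|$. This is the largest algebra norm bounded by $1$ on $P_{a,I}[[w]]$ and by $\lambda|t|$ on $(t,w)$, so it does not depend on $a$.

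For $\emptyset\ne I'\subset I$, adjoin to $T_I$ barycentric coordinates $s_a$, $a\in I'$, with $\sum s_a=1$. Complete for the Gauss norm of radius $\lambda$ in all but one of them; the omitted one does not matter. Call the result $S_{I,I'}$, put $S_I=S_{I,I}$, and let $\Omega_I$ be the continuous de Rham algebra of $S_I$. These norms are power-multiplicative because the special fiber of $X$ is reduced.

A family of objects over the rings $S_I$ is \emph{compatible} if, for $I'\subset I$, its members over $S_I$ and $S_{I'}$ agree over $S_{I,I'}$. Let $\Omega(\fU)$ be the algebra of compatible families of forms, in the limit $\lambda\to1$.

\begin{lemma}
The cohomology algebra of $\Omega(\fU)$ is $H^\bullet(X)$.
\end{lemma}

\begin{proof}
Crystalline cohomology is computed by the \v Cech--de Rham complex of the completed divided power envelopes of the ideals $\mathfrak i$ \cite[\S7]{BO}. For $p=0$ one uses the $\mathfrak i$-adic completions. These rings map to $T_I$ because $\lambda|t|<\varrho$. After inverting $t$ and letting $\lambda\to1$, both de Rham complexes are quasi-isomorphic to that of $P_{a,I}[1/t]$, by integration in $w$.

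Integration over simplices identifies the cohomology of the compatible families that are polynomial in $s$ with \v Cech--de Rham cohomology, multiplicatively \cite{Du}. Dupont's homotopy inverse and homotopy are finite expressions in polynomial forms and radial integrations. These operations are bounded from radius $\lambda$ to any smaller radius greater than $1$, so they extend to $\Omega(\fU)$.
\end{proof}

\begin{lemma}\label{ext}
Elements $f_{I'}\in S_{I,I'}$, given for all $I'\subsetneq I$ and agreeing on common faces, extend to $f\in S_I$ with $\|f\|\le\lambda\max\|f_{I'}\|$.
\end{lemma}

\begin{proof}
Let $I=\{0,\dots,n\}$, with coordinates $s_1,\dots,s_n$. The sum of $(-1)^{|Z|+1}f_{I\setminus Z}$ over nonempty $Z\subset\{1,\dots,n\}$ has the required values on the faces $s_i=0$, $i\ge1$. The remaining discrepancy on the face $s_0=0$ vanishes on the boundary of that face. So it is $s_1\cdots s_n\,g(s_2,\dots,s_n)$, and we add this expression. Its norm in $S_I$ equals its norm on the face if $n\ge2$, and is $\lambda$ times that norm if $n=1$.
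\end{proof}

\subsection{The Fedosov connection}
For $a\in I$, let $J^a$ be the jet algebra of the chart $a$ on $U_I$, with scalars extended to $T_I$. Let $b\in I$, and expand $j(\hat x^b)=c+gy^a+\cdots$ in ordered monomials. Modulo $t$ this is a Taylor series, so $g$ lifts the Jacobian matrix and $c-x^b$ has entries in $\mathfrak i$. By Lemma \ref{coord}, the tuple $y^b=j(\hat x^b)-x^b$ satisfies
\begin{equation}\label{change}
\nu(y^b-gy^a)\le\max(\lambda|t|/\varrho,\,r^2)<r
\end{equation}
and is a coordinate system of $J^a$.

The homomorphism $P_{b,I}\otimes\bA(U_I)\to (J^a)^\circ$ sends $\mathfrak a$ to elements of norm at most $r$. It therefore extends to the $\mathfrak a$-adic completion, and then, matching the monomials in $y^b$, to an isometric isomorphism $J^b\to J^a$. These isomorphisms are transitive, since $T_I$ and $j(\bA(U_I))$ generate a dense subalgebra. Extending scalars, we obtain a compatible family of quantum discs $J_I$ over $S_I$.

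The operator $d\otimes1$ extends to a bounded derivation $D$ of $E_I=\Omega_I\otimes_{S_I}J_I$. On ordered monomials it is $d-\sum dx_i^a\,\partial/\partial y_i^a$. We have $D^2=0$ and $D\circ j=0$.

Choose $z^a\in GL_{2d}(P_a)\,y^a$ corresponding to a symplectic basis of $\Omega^1_X$. Then $\|t^{-1}[z^a_i,z^a_k]-\pi_{ik}\|\le r$.

\begin{defn}
A \emph{Weyl structure} over $S=S_{I,I'}$ is a submodule $\cL$ of the jet algebra spanned by a Darboux system $z$ with $\nu(z-gz^a)<r$ for some $g\in GL_{2d}(S^\circ)$.
\end{defn}

By \eqref{change} the condition does not depend on $a\in I$. Inverting the linear part of $z$, we see that $\cL$ has a unique \emph{$a$-normalized} basis $z^a+v$, in which the expansion of $v$ in the $(z^a)^{[\alpha]}$ has no linear terms. It satisfies $\nu(v)<r$, and its commutators are scalars.

\begin{prop}\label{weyl}
A compatible family of Weyl structures exists. It may be prescribed on any simplicial subcomplex of the set of all $I$.
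\end{prop}

\begin{proof}
We use induction on $|I|$. For $I=\{a\}$ apply Theorem \ref{darboux} to $z^a$. In general, fix $a\in I$. The $a$-normalized bases on the proper faces agree on common faces. Extend them coefficientwise by Lemma \ref{ext} to a tuple $z^a+v$ in $J_I$. After decreasing $\lambda$ we have $\nu(v)<r$, by Lemma \ref{coord}(2). So $z^a+v$ is a coordinate system, and by \eqref{comm} its error is at most $\max(r,\|v\|/r)<1$. Apply Theorem \ref{darboux}. On each proper face the error is scalar, so the resulting Darboux system spans the given module there.
\end{proof}

Fix such a family $\cL_I$. In a Darboux basis of $\cL_I$, Lemma \ref{inner} gives a unique expression
\[
D=d+\ad(\Gamma+A),
\]
where $\Gamma$ is quadratic and $A$ has no constant or quadratic terms. Two Darboux bases differ by an element of $Sp(2d,S_I^\circ)$. Thus $\nabla=d+\ad\Gamma$ is a symplectic connection on $\cL_I$, and $\nabla$ and $A$ form compatible families. Since $D^2=0$, the form
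\[
\theta=R+\nabla A+A^2
\]
is scalar. Its class in $H^2(X)$ is the \emph{characteristic class} of $\bA$.

By \eqref{change}, the matrices relating the normalized bases form a lift of $\Omega^1_X\simeq T_X$ in the sense of \ref{chern}. Hence $\hA(R)$ represents $\hA(T_X)$.

\subsection{The trace density and the symbol}
Let $\mu_I$ be the trace density of $(E_I,\nabla,A)$. The maps
\[
\mu_I\circ j:\ CC^{\rm per}(\bA(U_I))\longrightarrow\Omega_I[u^{\pm1}]
\]
form a compatible family of chain maps.

For $f\in\bA(U_I)$, let $\rho_a(f)\in P_{a,I}$ be the constant term of the ordered expansion of $j(f)$ in the chart $a$, and put $\rho=\sum s_a\rho_a$. Each $\rho_a$ lifts the identity of $\cO(U_I)$. Therefore
\begin{equation}\label{rho}
\|\rho(f)-\rho_a(f)\|\le\lambda^2|t|,\qquad\|\rho(fg)-\rho(f)\rho(g)\|\le\lambda^2|t|<\varrho .
\end{equation}
So $\rho$ is small in the sense of \ref{small}, and defines a second compatible family of chain maps $\sigma_\rho$.

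A class in $HC^{\rm per}_\bullet(X,\bA)$ is represented, on a fine enough cover, by a compatible family of polynomial forms on simplices with values in $CC^{\rm per}(\bA(U_I))\otimes K$. Applying $\mu_I\circ j$ and $\sigma_\rho$, we obtain the maps $\mu$ and $\sigma$ of Theorem \ref{A}.

Given two sets of choices, take the disjoint union of the two families of charts, and extend the Weyl structures by Proposition \ref{weyl}. The constructions for the union restrict to the two given ones. Hence $\theta$, $\mu$ and $\sigma$ do not depend on the choices.

\begin{remark}
The map $\sigma$ makes no use of the symplectic structure. For a commutative lift it is the Hochschild--Kostant--Rosenberg map, by Lemma \ref{pull}(2),(3). For $V=\C[[t]]$ and chains over $\C$, the same lemma lets us replace $\rho$ by reduction modulo $t$. This gives the principal symbol map of \cite{BNT}.
\end{remark}

\subsection{Reduction to the local formula}

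\begin{prop}\label{reduce}
The maps $\mu_I\circ j$ and $\mu_I(1)\,\sigma_\rho$ are homotopic, by a compatible family of homotopies.
\end{prop}

\begin{proof}
Regard $\rho$ as a map to $J_I$. Put $\rho_v=(1-v)\rho+vj$, where $v$ is a variable of radius $\lambda$, and put $k=j-\rho$. Then
\[
\rho_v(fg)-\rho_v(f)\rho_v(g)=(1-v)\bigl(\rho(fg)-\rho(f)\rho(g)\bigr)+v(1-v)\,k(f)k(g).
\]
Fix $a\in I$. We have $j(f)-\rho_a(f)\in\mathcal F^1$ and $t\in\mathcal F^2$. By \eqref{rho}, the right side is a combination of elements of $\mathcal F^2$ with scalar coefficients of norm at most $\lambda^6$. By \eqref{filt}, a product of $n$ such expressions has norm at most $C_0(\lambda^6\varrho r)^n$. So $\rho_v$ is small as soon as $\lambda^6r<1$.

Lemma \ref{pull} now gives a natural homotopy between $j^*\mu_I=\mu_I\circ j$ and $\rho^*\mu_I$. A normalized chain over $\Omega_I$ of positive length with scalar entries is zero. Hence $\rho^*\mu_I=\mu_I(1)\sigma_\rho$.
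\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Apply Theorem \ref{localRR} with $m=1$ and $\Gamma'=0$. The forms $T$ are compatible, so $\mu(1)=u^d\hA(R/u)e^{\theta/u}$ in the cohomology of $\Omega(\fU)[u^{\pm1}]$. Proposition \ref{reduce} gives \eqref{RR}. The assertion about $HC^-$ holds because $\mu_I$ involves no negative powers of $u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Let $G_{ab}\in GL_m(\bA(U_a\cap U_b))$ be transition matrices of the lifted module. Let $g_{ab}$ be a lift of $\cE$ as in \ref{chern}, with connection forms $\Gamma'_a$ and curvature $F$. For $\lambda$ close to $1$, the matrices
\[
k_a=\sum_bs_b\,j(G_{ab})\,g_{ba}
\]
satisfy $\|k_a-1\|<1$ and $j(G_{ab})k_b=k_ag_{ab}$. Put $C_a=k_a^{-1}Dk_a$. Then $DC_a+C_a^2=0$, and the $C_a$ transform under $g_{ab}$ in the same way as the $\Gamma_a'$. Thus Theorem \ref{localRR} applies to $\Gamma$, $\Gamma_a'$ and $A+C_a-\Gamma'_a$, with the same $\theta$, and the resulting forms are compatible. The left side of the formula is a polynomial in $u$. The component of degree $2k$ of the right side represents $u^{d-k}(\ch(\cE)\hA(T_X)e^\theta)_{2k}$. So this class vanishes for $k>d$.
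\end{proof}

\begin{example}
Let $X$ be a K3 surface over a perfect field of odd characteristic, and let $\bA$ be a symplectic quantization over the Witt vectors. Then $\hA(T_X)=1+c_2/24$ and $\int c_2=24$. Theorem \ref{B} for $\cE=\cO_X$ gives $\int_X\theta^2=-2$.
\end{example}

\begin{example}
Let $X=\mathbb G_m^2$ and $\hat x_1\hat x_2=q\hat x_2\hat x_1$, where $q=1+t$. The series $\ell_i=\log(1+y_i/x_i)$ converge in $J$, and $D\ell_i=-\dlog x_i$. Conjugation by $e^{\ell_1}$ adds $\log q$ to $\ell_2$. Since $\|\ad\ell_1\|<\varrho$, we may take the logarithm of this operator and find $[\ell_1,\ell_2]=\log q$. The $\ell_i$ span a Weyl structure with $\Gamma=0$, and
\[
A=\frac{\ell_2\dlog x_1-\ell_1\dlog x_2}{\log q},\qquad
\theta=\frac{\dlog x_1\wedge\dlog x_2}{\log q}.
\]
As a function of $q$, the class $\theta$ has a pole at each primitive $p$-th root of unity, where $|t|=|p|^{1/(p-1)}$. So these constructions cannot converge for all $|t|<1$. We leave open the range $|p|^{p/(p-1)^2}\le|t|<|p|^{1/(p-1)}$.
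\end{example}

\section{The proof of Theorem \ref{localRR}}\label{pf}

The assertion can be checked degree by degree, so we may truncate $\Omega$ and assume that it is bounded. We use the cycle $\gamma(R)$ that \ref{cycle} attaches to a curved algebra. It allows us to remove $A$, after which only an invariant power series remains to be computed.

\subsection{Change of connection}

\begin{lemma}\label{homot}
Let $\varphi$ be a cocycle on a curved algebra $(E,\nabla,R)$, let $A\in E^1$, and put $R_A=R+\nabla A+A^2$. Then
\[
\varphi(e^{-\iota_A}\gamma(R_A))-\varphi(\gamma(R))=d\int_0^1\varphi(e^{-\iota_{sA}}\gamma(R_{sA})),
\]
where the integrand is computed over $\Omega[s,ds]$.
\end{lemma}

\begin{proof}
By \eqref{gauge} the integrand is closed in $\Omega[s,ds][u^{\pm1}]$.
\end{proof}

In the situation of the theorem the new curvature is the scalar $\theta$, and $\gamma(\theta)=e^{-\theta/u}$. So
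\[
e^{-\theta/u}\mu(1)-\varphi(\gamma(R+F))
\]
is the differential of a natural, gauge invariant form.

The cycle $\gamma$ is a universal series in the curvature. Therefore $\varphi(\gamma(R+F))=\Phi(R,F)$, where $\Phi$ is an invariant formal power series on $\mathfrak{sp}(2d)\oplus\mathfrak{gl}_m$ with coefficients in $K[u^{\pm1}]$. Such a series is determined by its restriction to a Cartan subalgebra. There $F$ is diagonal, and Lemma \ref{shift} applies to each diagonal entry. Hence
\[
\Phi(R,F)=\Phi_0(R)\tr e^{-F/u},\qquad\Phi_0(R)=\tau(\gamma(R)).
\]

\subsection{End of the proof}
It remains to show that $\Phi_0(R)=u^d\hA(R/u)$. Write the generators of $W$ as $x_i,\xi_i$, with $[\xi_i,x_i]=t$, and put $H_i=(x_i\xi_i+\xi_ix_i)/2t$. Let $\Lambda$ be the exterior algebra on $d$ generators of degree $1$. Let $\psi_i$ and $\psi_i^*$ be the operators of multiplication and contraction on it, and put $N_i=(\psi_i\psi_i^*-\psi_i^*\psi_i)/2$. In $W\otimes\operatorname{End}\Lambda$ we have the graded commutators
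\begin{equation}\label{koszul}
[\xi_i\psi_i,\ t^{-1}x_k\psi_k^*]=\delta_{ik}(H_i+N_i).
\end{equation}
The elements $\xi_i\psi_i$ anticommute with each other, as do the $x_i\psi_i^*$, and all of them commute with every $H_k+N_k$.

Let $\Omega$ be $K[c_1,\dots,c_d]$, with $\deg c_i=2$ and zero differential, truncated in an arbitrarily high degree. Let $E$ be the centralizer of the $H_i+N_i$ in $\Omega\otimes W\otimes\operatorname{End}\Lambda$. It is a curved algebra with $\nabla=0$ and $R=\sum c_i(H_i+N_i)$. Define a cocycle $\varphi$ on it as in Section \ref{local}, using the supertrace on $\Lambda$. The $N_i$ are diagonal with eigenvalues $\pm\frac12$, so Lemma \ref{shift} gives
\[
\varphi(\gamma(R))=\Phi_0\Bigl(\sum c_iH_i\Bigr)\prod_i(e^{c_i/2u}-e^{-c_i/2u}).
\]

Take $A=\sum(\xi_i\psi_i-c_it^{-1}x_i\psi_i^*)$. By \eqref{koszul}, $R_A=0$. The differential of $\Omega$ is zero, so Lemma \ref{homot} gives
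\[
\varphi(\gamma(R))=\varphi(e^{-\iota_A}1)=\sum_{n\le2d}(-1)^n\varphi(1[\underbrace{A|\cdots|A}_n]).
\]
A product of at most $2d$ of the operators $\psi_i,\psi_i^*$ has supertrace zero unless each of them occurs exactly once. So the right side is a constant multiple of $c_1\cdots c_d$. Since $\Phi_0(0)=\tau(1)=u^d$, comparison of the two expressions yields
\[
\Phi_0\Bigl(\sum c_iH_i\Bigr)=u^d\prod_i\frac{c_i/2u}{\sinh(c_i/2u)} .
\]
This proves Theorem \ref{localRR}.\qed

\section{Appendix: Cyclic complexes}

\subsection{Curved algebras}\label{curved}
Let $\Omega$ be a commutative differential graded algebra. A \emph{curved algebra} $(E,\nabla,R)$ is a graded $\Omega$-algebra with a derivation $\nabla$ of degree one extending $d$, and an element $R\in E^2$ such that $\nabla^2=\ad R$ and $\nabla R=0$. Let $C_n(E)$ be the module of normalized Hochschild chains $c=a_0[a_1|\cdots|a_n]$ over $\Omega$. With $\epsilon_i=|a_0|+\dots+|a_i|-i$, put
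\begin{align*}
bc&=\sum_{i<n}(-1)^{\epsilon_i}a_0[\cdots|a_ia_{i+1}|\cdots]-(-1)^{\epsilon_{n-1}(|a_n|-1)}a_na_0[a_1|\cdots|a_{n-1}],\\
L_\nabla c&=\nabla a_0[a_1|\cdots|a_n]-\sum_{i\ge1}(-1)^{\epsilon_{i-1}}a_0[\cdots|\nabla a_i|\cdots],\\
\iota_ac&=\sum_{i\ge0}(-1)^{(|a|-1)\epsilon_i}a_0[a_1|\cdots|a_i|a|a_{i+1}|\cdots].
\end{align*}
The term $i=0$ of $bc$ means $(-1)^{\epsilon_0}a_0a_1[a_2|\cdots]$. Let $B$ be Connes' operator, with $Ba_0=1[a_0]$. The periodic cyclic complex is $CC^{\rm per}(E)=\prod_nC_n(E)[u^{\pm1}]$, the product being taken degreewise, with differential
\[
\partial_{\nabla,R}=b+uB+L_\nabla+\iota_R .
\]
For $A\in E^1$ one has $[\iota_A,b]=L_{\ad A}$ and $[\iota_A,L_\nabla]=\iota_{\nabla A}$, and $\iota_A$ commutes with $B$ and $\iota_R$. This gives the usual change of connection formula (cf.\ \cite{PP}):
\begin{equation}\label{gauge}
e^{\iota_A}\,\partial_{\nabla,R}\,e^{-\iota_A}=\partial_{\nabla+\ad A,\ R+\nabla A+A^2}.
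\end{equation}

A \emph{cocycle} is an even $\Omega[u^{\pm1}]$-linear chain map $CC^{\rm per}(E)\to\Omega[u^{\pm1}]$ that depends on finitely many of the $C_n(E)$. We consider cocycles only when $\Omega$ and $E$ are bounded in degree.

\subsection{Rigidity with denominators}
Suppose that a differential graded algebra has an additional grading by weights $n\geq0$. Apply the Cartan homotopy formula of Rinehart and Goodwillie \cite{Go,Ge} to the weight derivation. It gives an operator $H$ on the periodic cyclic complex whose commutator with the differential is $n$ in weight $n$. This operator preserves weights, changes lengths by $\pm1$, and is given by a universal formula with integer coefficients. The following is Goodwillie's argument, with the denominators recorded.

\begin{lemma}\label{good}
Let $C=\prod_{n\ge0}C^{(n)}$ have a differential $\partial=\sum_{k\ge0}\partial_k$, where $\partial_k$ raises the weight by $k$. Suppose that $H$ preserves weights and $\partial_0H+H\partial_0=n$ on $C^{(n)}$. Then
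\[
\chi_0=\operatorname{id},\qquad\chi_n=-\frac1nH\sum_{k<n}\partial_{n-k}\chi_k
\]
defines a chain map $\chi:C^{(0)}\to\prod(C^{(n)}\otimes\Q)$, and $n!\chi_n$ is integral. Over $\Q$, two cycles with the same component of weight zero are homologous.
\end{lemma}

\begin{proof}
Put $o_n=\sum_{k<n}\partial_{n-k}\chi_k$. If $\partial\chi=\chi\partial_0$ holds in weights less than $n$, then $\partial_0o_n+o_n\partial_0=0$. Hence $\partial_0\chi_n-\chi_n\partial_0=-o_n$, which is the equation in weight $n$. Integrality follows by induction. The last claim holds because each $(C^{(n)},\partial_0)$ with $n>0$ is acyclic over $\Q$.
\end{proof}

\subsection{The cycle of the curvature}\label{cycle}
Apply Lemma \ref{good} to the curved algebra $(\Q[R],0,R)$, with $R$ of weight one and $\partial_1=\iota_R$. Put $\gamma(R)=\chi(1)$. By substitution it defines a cycle in every curved algebra of bounded degree.

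Let $f(R)$ be its component of length zero. The cycle condition says that $u\,1[f]+f[R]$ lies in the image of $b$. The map $a[a']\mapsto a\,\partial a'/\partial R$ kills this image, so $uf'+f=0$ and $f=e^{-R/u}$. In particular $\gamma(z)=e^{-z/u}$ for closed $z\in\Omega^2$.

\begin{lemma}\label{shift}
If $\varphi$ is a cocycle and $z\in\Omega^2$ is closed, then $\varphi(\gamma(R+z))=e^{-z/u}\varphi(\gamma(R))$.
\end{lemma}

\begin{proof}
Since $\iota_z=0$, both $\gamma(R+z)$ and $e^{-z/u}\gamma(R)$ are cycles in the complex of $\Omega[R]$, completed by weight. Their components of weight zero agree.
\end{proof}

\subsection{Pull-back along linear maps}\label{small}
Let $\mathcal A$ be a $V$-algebra and put $\overline{\mathcal A}=\mathcal A/V$. Let $Q$ be the free differential graded $V$-algebra on symbols $\rho(f)$ of degree zero, linear in $f\in\mathcal A$, with $\rho(1)=1$. Put $\omega(f,g)=\rho(fg)-\rho(f)\rho(g)$. By Cuntz and Quillen \cite[\S1]{CQ}, whose argument applies over any commutative ring, the products
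\begin{equation}\label{words}
\rho(f_0)\,\omega(f_1,f_2)\cdots\omega(f_{2n-1},f_{2n})
\end{equation}
identify $Q^0$ with $\bigoplus_n\mathcal A\otimes\overline{\mathcal A}^{\otimes2n}$. The summands with $n\ge k$ form the $k$-th power of the kernel of $Q^0\to\mathcal A$. Moreover $Q^k=Q^0\otimes(d\rho(\overline{\mathcal A})\otimes Q^0)^{\otimes k}$.

Give each $\omega$ and each $d\rho$ weight one. This splits a filtration of $Q$ as a differential graded algebra, whose quotient of weight zero is $\mathcal A$. Lemma \ref{good} gives maps $\chi_n$ from $CC^{\rm per}(\mathcal A)$ to the part of weight $n$ of $CC^{\rm per}(Q)\otimes\Q$.

Let $(E,D)$ be a nonnegatively graded Banach differential graded algebra over $\Omega$, with $D$ bounded, and let $\varphi$ be a bounded cocycle on it. A unital linear map $\rho:\mathcal A\to E^0$ extends to a homomorphism $\rho:Q\to E$. Call $\rho$ \emph{small} if the images of the products \eqref{words} have norm at most $C\beta^n$, for some constants $C$ and $\beta<\varrho$. Then put
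\[
\rho^*\varphi=\sum_n\varphi\circ\rho\circ\chi_n .
\]
Only chains of bounded length, with a bounded number of factors $d\rho$, contribute. So the $n$-th term has norm $O(\beta^n/|n!|)$, and the series converges to a chain map. The construction is natural in all the data. For $E=\Omega$ and $\varphi=\operatorname{id}$ we denote it by $\sigma_\rho$.

\begin{lemma}\label{pull}
\begin{enumerate}
\item If $\rho$ is a homomorphism and $D\rho=0$, then $\rho^*\varphi=\varphi\circ\rho$.
\item If $(1-v)\rho_0+v\rho_1$ is small for a variable $v$ of radius greater than $1$, then $\rho_0^*\varphi$ and $\rho_1^*\varphi$ are naturally homotopic.
\item If $\rho:\mathcal A\to\Omega^0$ is a homomorphism, then
\[
\sigma_\rho(f_0[f_1|\cdots|f_k])=\frac{u^{-k}}{k!}\rho(f_0)\,d\rho(f_1)\cdots d\rho(f_k).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), elements of positive weight map to zero. For (2), extend $\varphi$ linearly over the forms in $v$, pull it back, and integrate from $0$ to $1$. The integral converges because the radius exceeds $1$.

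In (3), the left side is a universal rational combination of products in which each $\rho(f_i)$ occurs once, possibly differentiated. It vanishes when $f_i=1$ for some $i\ge1$, so all these factors are differentiated. By parity $\rho(f_0)$ is not. Thus the formula holds with some coefficient $\alpha_k$ in place of $1/k!$. We have $\alpha_0=1$, and compatibility with the differentials gives $(k+1)\alpha_{k+1}=\alpha_k$.
\end{proof}

\section{Appendix 2: Characteristic classes}

\subsection{Chern--Weil forms on simplices}\label{chern}
Let $\cE$ be a vector bundle of rank $m$ on $X$, trivialized on the $U_a$. Lift its transition matrices arbitrarily to $\tilde g_{ab}\in GL_m(P_{\{a,b\}})$. A \emph{lift} of $\cE$ is a family $g_{ab}\in GL_m(S_I^\circ)$, defined and compatible for $I\ni a,b$, such that
\[
g_{ab}g_{bc}=g_{ac},\qquad\|g_{ab}-\tilde g_{ab}\|<1 .
\]
It defines a compatible family of free modules with bases $e_b=e_ag_{ab}$. If $\nabla_a$ is the connection killing $e_a$, then $\sum s_a\nabla_a$ is a compatible connection.

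\begin{prop}
Lifts exist. For any lift and any compatible connection with curvature $F$, the form $\tr e^{-F}$ represents the crystalline Chern character of $\cE$.
\end{prop}

\begin{proof}
We average, as one does for approximate representations \cite{HK}. Suppose that the cocycle condition holds up to $\varepsilon$, and put $g'_{ab}=\sum_cs_cg_{ac}g_{bc}^{-1}$. Then $\|g'-g\|\le\lambda\varepsilon$, and
\[
g'_{ab}g'_{be}-g'_{ae}=\sum_{c,c'}s_cs_{c'}(g_{ac}g_{bc}^{-1}-g_{ab})(g_{bc'}g_{ec'}^{-1}-g_{bc}g_{ec}^{-1})
\]
has norm at most $\lambda^2\varepsilon^2$. Starting from $\tilde g$, for which $\varepsilon\le\lambda|t|$, the iteration converges to a lift. It preserves triangular matrices.

Two lifts $g,g'$ are intertwined by the matrices $\sum_bs_bg_{ab}g'_{ba}$, which are invertible for $\lambda$ close to $1$. Any two compatible connections are joined by a segment. So the class of $\tr e^{-F}$ depends only on $\cE$.

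This class commutes with pull-back along a morphism $Y\to X$ of smooth schemes. Indeed, choose charts $U'_b$ of $Y$ mapping to $U_{a(b)}$, lift the morphism to maps $P_{a(b)}\to P'_b$, and send $s_a$ to $\sum_{a(b)=a}s_b$. Pull-back to the flag bundle of $\cE$ is injective on cohomology. There we may use a triangular lift and the connection $\sum s_a\nabla_a$. Thus it suffices to treat line bundles.

For a line bundle take $\tilde g_{aa}=1$ and $\tilde g_{ba}=\tilde g_{ab}^{-1}$, and put $\ell_{abc}=\log(\tilde g_{ac}\tilde g_{ab}^{-1}\tilde g_{bc}^{-1})$. Then $g_{ab}=\tilde g_{ab}\exp(\sum_cs_c\ell_{abc})$ is a lift, and $-F=\sum_bds_b\wedge\dlog g_{ab}$. The integrals of this form over edges and triangles are $\dlog\tilde g_{ab}$ and $\ell_{abc}$, and its other integrals vanish. This is the \v Cech--de Rham cocycle defining the first crystalline Chern class \cite{BI}.
\end{proof}

\end{document}
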